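# An Exact Pairing Inequality and the Spin Gap Scale of Bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two identical correlated planes coupled by an antiferromagnetic exchange $J_\perp$. For any time reversal invariant in-plane Hamiltonian, we prove that pairing the planes lowers the energy of a thermal state by at least $J_\perp/2$ times its low frequency spin weight in the even channel. That weight is therefore at most $2/J_\perp$ times the thermal energy, and the constant is optimal. Given the single plane power laws of the gauge spin liquid, the ladder estimate $T_s\propto J_\perp^{3/(6\sigma-2)}$ becomes a rigorous lower bound, with an explicit coefficient, on the temperature at which the spin liquid breaks down. A divergent susceptibility is not needed: it suffices that the frequency averaged $1/T_1T$ outgrow $C/T$. We do not prove a gap in the uniform susceptibility.

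## I. INTRODUCTION

In underdoped bilayer cuprates the low frequency spin response starts to fall well above the superconducting $T_c$. A long-standing proposal attributes this spin gap to singlet pairing between the two $CuO_2$ planes [1–3]. In the version of Altshuler, Ioffe and Millis (AIM) [4], each plane is a spinon Fermi sea coupled to a gauge field, and the $2p_F$ spin vertex diverges with an exponent $\sigma$. For $\sigma>1/3$, a ladder sum in the interplane exchange $J\equiv J_\perp$ gives

$$T_s\propto J^{3/(6\sigma-2)},\tag{1}$$

with an undetermined coefficient.

Equation (1) is an estimate. The ladder has no small parameter at $T_s$, and gauge fluctuations are strong pair breakers [3]. Later studies of the spinon gas and its interlayer couplings [5–7] are controlled when anomalous dimensions are small, which excludes $\sigma>1/3$. The exact results we know of are of other kinds. They bound static susceptibilities [8,9], or establish a gap when the interplane exchange dominates [10].

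Here we treat the interplane exchange exactly, using only physical spin operators. There are three results.

- (i) Let $w_+(T)$ be the weight of the total rung spin at frequencies $\omega\lesssim T$, and let $u(T)$ be the thermal energy per rung. At every temperature and coupling,
$$J\,w_+(T)\le 2u(T).\tag{2}$$
The proof constructs a paired state whose energy lies below the thermal energy by at least $Jw_+/2$ per rung.
- (ii) Two independent AIM spin liquids violate Eq. (2) below a temperature of the form (1). We give its coefficient in terms of measurable single plane quantities. For $\sigma>3/4$ we also show that the ground state energy gain exceeds any multiple of $J^2$ as $J\to0$.
- (iii) The same breakdown occurs for every plane whose spin weight becomes large compared with its thermal energy as $T\to0$. This includes planes whose susceptibility stays finite, for which the random phase approximation and the static bounds predict no instability.

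Two limitations should be kept in mind.

- (iv) Equation (2) is unconditional, but its applications take the properties of an isolated plane as input. We do not show that a particular lattice model has $\sigma>1/3$.
- (v) Equation (2) constrains the even channel. It does not give a gap in the uniform susceptibility, and it does not exclude magnetic order in the odd channel.

Section II defines the observables and Section III the model. Section IV proves the inequality. Sections V and VI apply it to the gauge spin liquid and to other planes, and Section VII is a conclusion. We set $\hbar=k_B=1$.

## II. OBSERVABLES

(i) *Thermal energy.* Let $e(T)$, $s(T)$ and $C(T)$ be the energy, entropy and specific heat per rung. Then

$$u(T)=e(T)-e(0)=\int_0^T C\,dT'\le T\,[s(T)-s(0)].\tag{3}$$

A subscript $0$ denotes the corresponding quantity per site of an isolated plane.

(ii) *Spin weight.* For a density matrix $\Omega=\sum_m p_m|m\rangle\langle m|$ and a Hermitian operator $O$, define

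$$W(\Omega,O)=\sum_{p_m,p_n>0}\frac{2p_mp_n}{p_m+p_n}\,|O_{mn}|^2 .\tag{4}$$

This is $\langle O^2\rangle$ minus one quarter of the quantum Fisher information [11].

In equilibrium $p_n/p_m=e^{-\omega/T}$, with $\omega=E_n-E_m$. Therefore $2p_mp_n/(p_m+p_n)=(p_m-p_n)/\sinh(\omega/T)$, and

$$W=\frac2\pi\int_0^\infty\frac{\chi''_O(\omega)}{\sinh(\omega/T)}\,d\omega .\tag{5}$$

Any elastic contribution is understood to be included.

If $\chi''_O\simeq\lambda\omega$ over the thermal range, then $W=\pi\lambda T^2/2$. For a local spin, $W/T^2$ is then the NMR rate $1/T_1T$ up to hyperfine factors. In general it is an average of $\chi''/\omega$ over thermal frequencies, and our statements about relaxation rates refer to this average.

(iii) *Bilayers.* Let each plane have $V$ sites, and write $S_{+,i}^\alpha=S_i^{(1)\alpha}+S_i^{(2)\alpha}$. With $\Omega_T$ the Gibbs state of the bilayer, we define

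$$w_+(T)=\frac1V\sum_{i,\alpha}W(\Omega_T,S^\alpha_{+,i}),\qquad r(T)=\frac{w_+(T)}{u(T)} .\tag{6}$$

For an isolated plane, $w_0$ is defined in the same way from $S_i^\alpha$, and $r_0=w_0/u_0$. At $J=0$ time reversal symmetry gives $w_+=2w_0$, and $u=2u_0$, so $r=r_0$.

Since $W$ is quadratic in $O$, we may also write $w_+=2(w_{11}-w_{12})$. Here $w_{11}$ is the weight in one plane, and $w_{12}$ is the interplane term, counted as positive for antiparallel fluctuations.

## III. MODEL

(i) *Single plane.* Each site carries spin at most $1/2$. The Hilbert space is finite dimensional: either a sector of fixed particle number, or the Fock space with a chemical potential included in the Hamiltonian $H_0$. We require only that $H_0$ conserve fermion parity and that there be an antiunitary $\Theta$ with

$$\Theta H_0\Theta^{-1}=H_0,\qquad \Theta\,\mathbf S_i\,\Theta^{-1}=-\mathbf S_i .\tag{7}$$

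Hubbard, $t$–$J$ and Heisenberg planes qualify at any doping, with arbitrary frustration or ring exchange. The general inequalities hold for every $V$, and hence in the thermodynamic limit, where the power laws below are meant.

In the gauge spin liquid $C_0\propto T^{2/3}$ [12]. Near the $2p_F$ line the susceptibility has the scaling form $\chi''=T^{2/3-2\sigma}\Phi(\omega/T,k_\parallel/T^{2/3})$ [13]. Integration over $k_\parallel$ supplies a factor $T^{2/3}$, and the integral (5) supplies a factor $T$.

We therefore characterize this plane by zero residual entropy and by

$$u_0(T)\le A\,T^{5/3},\qquad w_0(T)\ge B\,T^{7/3-2\sigma},\qquad \tfrac13<\sigma<\tfrac76,\tag{8}$$

at low $T$. The second relation corresponds to the rate $1/T_1T\propto T^{1/3-2\sigma}$ used by AIM. Any thermal energy of the charge carriers must be counted in $u_0$.

(ii) *Two planes.* Following AIM, we allow exchange but no hopping between the planes:

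$$H=H_0^{(1)}+H_0^{(2)}+J\sum_i\mathbf S_i^{(1)}\cdot\mathbf S_i^{(2)},\qquad J>0 .\tag{9}$$

From now on $S$ stands for one component $S_i^\alpha$, and $\sum_S$ runs over all $i$ and $\alpha$. With $K=H_0-\frac J2\sum_SS^2$,

$$H=K^{(1)}+K^{(2)}+\frac J2\sum_S S_+^2 .\tag{10}$$

As in Lieb's spin reflection method [14], we represent a bilayer wave function by a matrix $\psi$ on the space of one plane. The correspondence is $|a\rangle\otimes\Theta|b\rangle\mapsto|a\rangle\langle b|$, and the norm is $\|\psi\|^2={\rm Tr}\,\psi^\dagger\psi$. Fermion signs do not enter, because $H_0$ and $S$ are even operators. By Eq. (7),

$$H\psi=H_0\psi+\psi H_0-J\sum_S S\psi S,\qquad S_+\psi=S\psi-\psi S .\tag{11}$$

The reduced density matrix of the first plane is $\rho_1=\psi\psi^\dagger$. That of the second, after time reversal, is $\rho_2=\psi^\dagger\psi$. For mixed states we average these expressions. The map $\psi\to\psi^\dagger$ commutes with $H$, so in the Gibbs state $\rho_1=\rho_2\equiv\rho_T$.

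Every single plane density matrix $\rho$ defines a *paired state* $\psi=\rho^{1/2}$, in which each eigenstate of $\rho$ is paired with its time reverse in the other plane. It is a singlet when $\rho$ is rotation invariant. For free fermions and thermal $\rho$, it is an interplane BCS state with $v_k^2$ equal to the Fermi function.

By Eq. (11), the energy of a paired state is

$$\mathcal E(\rho)=2\,{\rm Tr}\rho H_0-J\sum_S{\rm Tr}\,\rho^{1/2}S\rho^{1/2}S=2\,{\rm Tr}\rho K+J\sum_S I(\rho,S),\tag{12}$$

where

$$I(\rho,S)={\rm Tr}\rho S^2-{\rm Tr}\,\rho^{1/2}S\rho^{1/2}S$$

is the skew information. It is unchanged when a constant is added to $S$. We use one outside theorem about it, due to Wigner and Yanase [15]: *for fixed Hermitian $S$, $I(\rho,S)$ is a convex function of $\rho$.*

## IV. PAIRING INEQUALITY

In this section we prove that every state $\Omega$ of the bilayer satisfies

$$\boxed{\;{\rm Tr}\,\Omega H\;\ge\;\frac{\mathcal E(\rho_1)+\mathcal E(\rho_2)}2+\frac J2\sum_S W(\Omega,S_+)\;}\tag{13}$$

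Without the last term this is the known reflection inequality [14,16], whose mixed state form appears in quantum optimal transport [17,18]. The last term is the new ingredient. It shows how much energy pairing releases.

(i) *Pure states.* This step is essentially the argument of Refs. [15,16]. Fix one component $S$ and a normalized $\psi$. Put $z=\langle S_+\rangle$ and $S'=S-z$. The variance of $S_+$ is

$${\rm Var}_\psi S_+=\|S'\psi-\psi S\|^2={\rm Tr}\rho_1S'^2+{\rm Tr}\rho_2S^2-2\,{\rm Tr}\,\psi^\dagger S'\psi S .$$

The singular value decomposition gives $\psi=\rho_1^{1/4}U\rho_2^{1/4}$ with $U$ unitary. Define the Hermitian matrices $X=\rho_1^{1/4}S'\rho_1^{1/4}$ and $Y=\rho_2^{1/4}S\rho_2^{1/4}$. Then

$$2\,{\rm Tr}\,\psi^\dagger S'\psi S=2\,{\rm Tr}\,(U^\dagger XU)Y\le{\rm Tr}X^2+{\rm Tr}Y^2 .$$

Since $I(\rho_1,S')=I(\rho_1,S)$, we obtain

$${\rm Var}_\psi S_+\ge I(\rho_1,S)+I(\rho_2,S).\tag{14}$$

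(ii) *Mixed states.* We split $\Omega$ into pure states in a way adapted to $S_+$. The construction is Yu's [19], who used it to prove a conjecture of Tóth and Petz [20].

On the support of $\Omega$, define the Hermitian matrix

$$Z_{mn}=\frac{2\sqrt{p_mp_n}}{p_m+p_n}\,(S_+)_{mn}.$$

It satisfies $\tfrac12(\Omega Z+Z\Omega)=\Omega^{1/2}S_+\Omega^{1/2}$.

Let $|k\rangle$ be an orthonormal eigenbasis of $Z$, with eigenvalues $z_k$. Put $q_k=\langle k|\Omega|k\rangle$ and $|\psi_k\rangle=q_k^{-1/2}\,\Omega^{1/2}|k\rangle$. Then

$$\Omega=\sum_kq_k|\psi_k\rangle\langle\psi_k|,\qquad \langle\psi_k|S_+|\psi_k\rangle=z_k .$$

Moreover,

$$\sum_kq_kz_k^2={\rm Tr}\,\Omega Z^2=\sum_{mn}\frac{p_m+p_n}2|Z_{mn}|^2=W(\Omega,S_+).$$

Hence ${\rm Tr}\,\Omega S_+^2-W(\Omega,S_+)=\sum_kq_k{\rm Var}_{\psi_k}S_+$. We apply Eq. (14) to each $\psi_k$ and then use the convexity of $I$:

$${\rm Tr}\,\Omega S_+^2\ge W(\Omega,S_+)+I(\rho_1,S)+I(\rho_2,S).\tag{15}$$

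(iii) *Sum over rungs.* The decomposition in (ii) is different for each site and spin component. However, Eq. (15) contains only $\Omega$ and its two reduced density matrices, which are common to all of them. We may therefore sum Eq. (15) over $S$. Substitution in Eq. (10) and comparison with Eq. (12) give Eq. (13). ∎

(iv) *Equilibrium.* Take $\Omega=\Omega_T$. No paired state lies below the ground state, so

$$\frac J2\,w_+(T)\le e(T)-\frac{\mathcal E(\rho_T)}V\le u(T).\tag{16}$$

This proves Eq. (2), which may also be written $r(T)\le2/J$.

The constant cannot be improved. For independent rungs of two spins $1/2$, each $S_+$ commutes with $H$. Then $W=\langle S_+^2\rangle$, and Eq. (2) is an equality at all $T$.

Combining Eq. (2) with Eq. (3) and with the identity $\int_0^{T'}u\,dT/T^2=s(T')-s(0)-u(T')/T'$ gives

$$\lim_{T\to0}\frac{w_+(T)}T=0,\qquad \int_0^{T'}\frac{w_+(T)}{T^2}\,dT\le\frac{2s(T')}J .\tag{17}$$

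A temperature independent relaxation rate $1/T_1$ thus cannot persist to $T=0$ in the even channel of any bilayer of the form (9).

It is useful to compare Eq. (2) with Gaussian domination [8,9], which bounds the static susceptibility of $S_+$ by $1/J$. Since $W\le T\chi$, that bound gives $w_+\le3T/J$. Equation (2) replaces $3T$ by $2u\le2Ts$, so it is stronger by a factor of order the entropy per rung.

If the susceptibility of a plane diverges at particular wavevectors, the static bound also signals a breakdown there. For the AIM spin liquid it does so with the exponent of Eq. (1). It does not bound the total weight by the thermal energy or supply a pairing energy, and it is silent when the susceptibility is finite.

## V. SPIN GAP SCALE; $\sigma>1/3$

We now insert the properties (8) of the isolated plane. We take $J$ small enough that the temperatures below lie within their range of validity.

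(i) *Onset temperature.* Equation (8) gives $r_0\ge(B/A)\,T^{2/3-2\sigma}$. Together with $r\le2/J$, this yields

$$\boxed{\;\frac{r(T)}{r_0(T)}\le\left(\frac T{T_s}\right)^{2\sigma-2/3},\qquad T_s=\left(\frac{JB}{2A}\right)^{3/(6\sigma-2)}\;}\tag{18}$$

Below $T_s$ the bilayer cannot retain both the spin weight and the thermal energy of two isolated planes, and the discrepancy grows as a power of $T_s/T$. The exponent of $J$ is that of Eq. (1). The coefficient is fixed by the specific heat and the local spin response of one plane.

No diagrams have been omitted. Gauge field pair breaking, thermal gauge fluctuations and crossed interplane diagrams therefore cannot remove this scale or lower it. The actual change of behavior may begin at a higher temperature.

(ii) *Ground state energy.* Let $G(J)=2e_0(0)-e(0)$ be the energy gained per rung by coupling the planes. As a trial state we use $\rho^{1/2}$, with $\rho$ the Gibbs state of an isolated plane at an auxiliary temperature $T'$. This is the thermofield double, whose use as an approximate ground state of two coupled copies is due to Refs. [21,22]; see also Ref. [23].

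A geometric mean is at least a harmonic mean, so ${\rm Tr}\rho^{1/2}S\rho^{1/2}S\ge W(\rho,S)$. Equation (12) then gives

$$G(J)\ge J\,w_0(T')-2u_0(T')\quad\text{for every }T' .\tag{19}$$

Set $T'=\kappa T_s$. By Eq. (8), the right side is at least $2AT_s^{5/3}(\kappa^{7/3-2\sigma}-\kappa^{5/3})$. Maximizing over $\kappa$ gives

$$G(J)\ge2AT_s^{5/3}\;\frac{6\sigma-2}5\left(\frac{7-6\sigma}5\right)^{\frac{7-6\sigma}{6\sigma-2}}\propto J^{5/(6\sigma-2)} .\tag{20}$$

For $\sigma>3/4$ the exponent is below 2, so the energy has no second order expansion in $J$.

The in-plane energy cannot fall below $2e_0(0)$, so the ground state also obeys $-\langle\mathbf S^{(1)}\cdot\mathbf S^{(2)}\rangle\ge G/J$, averaged over rungs. At the value $\sigma=5/6$ suggested by AIM, the interplane correlation is at least of order $J^{2/3}$.

(iii) *Absolute suppression.* Equation (18) bounds a ratio, and one might worry that it is satisfied only through a growth of $u$. We can limit this possibility by bounding the bilayer entropy.

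In the Gibbs state, put $\epsilon={\rm Tr}\rho_TH_0/V-e_0(0)$, and let $g=-\langle\mathbf S^{(1)}\cdot\mathbf S^{(2)}\rangle$ per rung. We use two variational statements.

- The free energy is at most $e(0)\le2e_0(0)$. Thus $2\epsilon-Jg\le Ts$.
- The state $\Omega_T$ is a trial state for coupling $2J$. Thus $2\epsilon-2Jg\ge-G(2J)$.

Eliminating $g$ gives $2\epsilon\le2Ts+G(2J)$.

Now let $\phi_0(T')=T's_0(T')-u_0(T')$. Subadditivity of the entropy, followed by the Gibbs variational principle for one plane at temperature $T'$, gives $T's\le2\epsilon+2\phi_0(T')$. It follows that $(T'-2T)\,s\le G(2J)+2\phi_0(T')$. With $Jw_+\le2Ts$ we find

$$w_+(T)\le\frac{2T}J\;\frac{G(2J)+2\phi_0(T')}{T'-2T}\qquad(T'>2T).\tag{21}$$

Since $\mathbf S^{(1)}\cdot\mathbf S^{(2)}\ge-3/4$, we have $G(2J)\le3J/2$. Equation (8) implies $\phi_0(T')\le\frac32AT'^{5/3}$. Choosing $T'=(J/A)^{3/5}$, we obtain

$$w_+(T)\le18\,(A/J)^{3/5}\,T\qquad(T\le T'/4).\tag{22}$$

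This uses no assumption about the state of the bilayer. AIM found that the NMR data require $\sigma\gtrsim2/3$. For every $\sigma>2/3$, Eq. (22) shows that $w_+/2w_0$ vanishes at least as fast as $T^{2\sigma-4/3}$.

If the energy gain has the order of Eq. (20), say $G(2J)\le cAT_s^{5/3}$, we may instead choose $T'=T_s$. Equation (21) then gives

$$\frac{w_+(T)}{2w_0(T)}\le(c+3)\left(\frac T{T_s}\right)^{2\sigma-4/3}\qquad(T\le T_s/4).$$

## VI. SPIN GAP SCALE: SPIN WAVES AND LOCAL FLUCTUATIONS

Section V used only two exponents. For any plane with $u_0\le AT^b$ and $w_0\ge BT^p$, where $p<b$, the same steps give

$$\frac r{r_0}\le\left(\frac T{T_s}\right)^{b-p},\qquad T_s=\left(\frac{JB}{2A}\right)^{1/(b-p)} .\tag{23}$$

More generally, an arbitrarily weak $J$ changes the low temperature state whenever $r_0(T)\to\infty$.

(i) *Spin waves.* A quantum critical insulating antiferromagnet has $b=3$ and $p=1+\eta$, where $\eta$ is the small anomalous dimension [24]. Hence $T_s\propto J^{1/(2-\eta)}$. By Eq. (19), $G$ is at least of order $J^{3/(2-\eta)}$.

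AIM also considered spin waves coexisting with spinons, and found $T_s\propto J^{3/5}$. That calculation is of first order in the splitting of the two spin wave modes. Their squared gaps are of order $T^2$ and are split by an amount proportional to $J$. At $T\propto J^{3/5}$ the relative splitting is of order $J^{-1/5}$, so the expansion fails as $J\to0$. We do not confirm that exponent. With the spinon energy included, $b=5/3$, and Eq. (23) gives only the lower bound $J^{3/(2-3\eta)}$.

(ii) *Local fluctuations.* Suppose that $\chi''\propto\omega^xF(\omega/T)$ is independent of momentum, with $0\le x<1$, and that $C_0=\gamma T$. Then $b=2$ and $p=1+x$, so

$$T_s\propto J^{1/(1-x)} .\tag{24}$$

For $x>0$ the static susceptibility is finite at $T=0$. The random phase approximation changes the spin response by a small relative amount $J\chi$, and the static bound is never threatened. Equation (2) nevertheless forces a change of order one, at a temperature that is a power of $J$.

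The case $x=0$ is the marginal Fermi liquid [25], with $\chi''=\bar\chi\tanh(\omega/2T)$ for each spin component. Equation (5) gives $w_0=6\bar\chi T/\pi$, while $u_0=\gamma T^2/2$. Therefore

$$T_s=\frac{6\bar\chi}{\pi\gamma}\,J .\tag{25}$$

The static susceptibility grows only as $\ln(1/T)$ here. The condition $J\chi\sim1$ would give a temperature exponentially small in $1/J$.

(iii) *Free fermions.* As a check, take a density of states proportional to $|\varepsilon|^{-\nu}$, with $0<\nu<1$. Then $b=2-\nu$ and $p=2-2\nu$. Equation (23) gives $T_s\propto J^{1/\nu}$, the exponent of the BCS gap equation for this band. For an ordinary Fermi liquid $r_0$ tends to a constant, and our inequality does not detect the exponentially small Cooper instability.

## VII. CONCLUSION

We have shown that the even channel spin weight of an exchange coupled bilayer never exceeds $2/J_\perp$ times its thermal energy. The reason is that the pairing energy $J_\perp w_+/2$ can be extracted from any thermal state, and it cannot exceed the distance to the ground state. For the gauge spin liquid, this turns the AIM scale into a rigorous lower bound with a definite coefficient. It also extends that scale to all planes in which the averaged $1/T_1T$ outgrows $C/T$, whether or not the susceptibility diverges.

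In terms of the individual planes, Eq. (2) reads

$$w_{11}\le w_{12}+u/J_\perp .$$

Low frequency spin fluctuations in a plane are therefore either depleted to the level $u/J_\perp$, or locked antiparallel to those in the other plane. A spin gap realizes the first possibility and magnetic order the second. Both occur in bilayer models, so a choice between them needs more information than we have used. The uniform susceptibility, the angular dependence of the gap and an upper bound on the onset temperature remain open.

The inequality can be tested without a theory of the planes. Neutron scattering resolves the even channel, and calorimetry gives $u$. If the local even response per spin component is $\chi_+''=\lambda_+\omega$ over the thermal range, and $C=\gamma T$ per rung, any description of the form (9) must satisfy

$$J_\perp\lambda_+\le\frac{2\gamma}{3\pi}.$$

## References

1. A. J. Millis and H. Monien, Phys. Rev. Lett. **70**, 2810 (1993).
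2. L. B. Ioffe, A. I. Larkin, A. J. Millis and B. L. Altshuler, JETP Lett. **59**, 65 (1994).
3. M. U. Ubbens and P. A. Lee, Phys. Rev. B **49**, 6853 (1994); **50**, 438 (1994).
4. B. L. Altshuler, L. B. Ioffe and A. J. Millis, cond-mat/9506019.
5. D. F. Mross, J. McGreevy, H. Liu and T. Senthil, Phys. Rev. B **82**, 045121 (2010).
6. M. A. Metlitski, D. F. Mross, S. Sachdev and T. Senthil, arXiv:1403.3694.
7. L. Zou and T. Senthil, arXiv:1603.09359.
8. F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978).
9. K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).
10. T. Grover, arXiv:2611.07400.
11. P. Hauke, M. Heyl, L. Tagliacozzo and P. Zoller, Nature Phys. **12**, 778 (2016).
12. B. I. Halperin, P. A. Lee and N. Read, Phys. Rev. B **47**, 7312 (1993).
13. B. L. Altshuler, L. B. Ioffe and A. J. Millis, cond-mat/9406024; B. L. Altshuler, L. B. Ioffe, A. I. Larkin and A. J. Millis, cond-mat/9501133.
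14. E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).
15. E. P. Wigner and M. M. Yanase, Proc. Natl. Acad. Sci. USA **49**, 910 (1963); see also E. H. Lieb, Adv. Math. **11**, 267 (1973).
16. T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).
17. G. De Palma and D. Trevisan, arXiv:1911.00803.
18. G. Tóth and J. Pitrik, arXiv:2209.09925; arXiv:2605.03027.
19. S. Yu, arXiv:1302.5311.
20. G. Tóth and D. Petz, Phys. Rev. A **87**, 032324 (2013).
21. J. Maldacena and X.-L. Qi, arXiv:1804.00491.
22. W. Cottrell, B. Freivogel, D. M. Hofman and S. F. Lokhande, arXiv:1811.11528.
23. B. J. J. Khor, N. LiTenn, M. Sasieta and B. Swingle, arXiv:2605.03017.
24. A. V. Chubukov, S. Sachdev and J. Ye, Phys. Rev. B **49**, 11919 (1994).
25. C. M. Varma, P. B. Littlewood, S. Schmitt-Rink, E. Abrahams and A. E. Ruckenstein, Phys. Rev. Lett. **63**, 1996 (1989).
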